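\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\QQbar}{\overline{\mathbb{Q}}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}

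\begin{document}

\title{The Distribution of Angle Ranks of Abelian Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count simple abelian varieties of large dimension $g$ over $\FF_q$, up to isogeny, according to angle rank and Galois group. The estimates are uniform in $q$, so they apply over any fixed finite field. Of the $q^{g^2/4+o(g^2)}$ simple isogeny classes, $q^{g^2/8+o(g^2)}$ have non-maximal angle rank. All but $q^{g^2/16+o(g^2)}$ classes have angle rank $g$, $g-1$, $g/2$ or $g/3$, and the constant $1/16$ is optimal. We also prove a sharp bound for the number of classes whose Galois group has no alternating composition factor above a given degree.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A$ be a simple abelian variety of dimension $g$ over a finite field $\FF_q$ of characteristic $p$. Write $P(T)$ for the characteristic polynomial of Frobenius on $A$, and $G$ for its Galois group over $\QQ$. The roots of $P(T)$ generate a subgroup $\Gamma$ of $\QQbar^\times$.

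\begin{definition}
The \emph{angle rank} of $A$ is the integer $\delta=\rank(\Gamma)-1\in\{0,\dots,g\}$.
\end{definition}

Thus $\delta=g$ means that the $2g$ eigenvalues satisfy no multiplicative relations beyond those which follow from $\alpha\overline{\alpha}=q$.

\begin{remark}[Angle rank and algebraic cycles]\label{rem:exotic}
A Tate class is \emph{exotic} if it is not a polynomial in divisor classes. If $\delta=g$, then no power of $A_{\overline{\FF}_q}$ has an exotic class, and the converse holds when $A_{\overline{\FF}_q}$ is simple with commutative endomorphism algebra \cite[Theorem~3.4.3]{Zar}. A proof of the Tate conjecture for all abelian varieties over finite fields has recently been announced \cite{OAI}. Granting it, exotic classes detect the algebraic cycles which do not come from divisors. We make no use of that result.
\end{remark}

Dupuy, Kedlaya, Roe and Vincent tabulated isogeny classes for the LMFDB and asked how they are distributed when sorted by Galois group or by angle rank \cite[\S1]{DKRV}. The constraints linking these invariants for an individual variety were then studied by Dupuy, Kedlaya and Zureick-Brown \cite{DKZB}, and by Arango-Pi\~neros, Frengley and Vemulapalli \cite{AFV}.

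Less is known about frequencies. For fixed $g$ and growing $q$, almost every isogeny class is absolutely simple \cite{HZ} and has the largest possible Galois group \cite{Kow06}, and so has $\delta=g$; there are analogous theorems for families of curves \cite{Cha,Kow08}. These results rest on sieving. They need $q$ to be large in terms of $g$, and they do not give the size of the exceptional set. For fixed $q$, the total number of isogeny classes is $q^{g^2/4+o(g^2)}$ \cite{DH,LT}, and so is the number of simple ones \cite{Lee}.

Here we determine the size of the exceptional set and identify its largest pieces. In all of our statements $g$ is sufficiently large and $q$ is arbitrary: the lower bound on $g$, the constants in $O(\cdot)$ and the rates in $o(\cdot)$ are independent of $q$. We write
\[
X\lesssim Y \quad\text{if}\quad X\le Y\,(gq)^{O(g)},
\]
and $X\approx Y$ if $X\lesssim Y\lesssim X$. Note that $(gq)^{O(g)}=q^{o(g^2)}$.

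\begin{theorem}[Square root law]\label{T:sqrt}
The number of isogeny classes of simple abelian varieties of dimension $g$ over $\FF_q$ is $\approx q^{g^2/4}$. The number with non-maximal angle rank is $\approx q^{g^2/8}$. Both estimates remain true for absolutely simple varieties.
\end{theorem}

In particular, over any fixed finite field, almost every simple isogeny class of large dimension has maximal angle rank. The proof also shows that the number of simple classes with an exotic Tate class on some power is $\approx q^{g^2/8}$.

Let $N_q(g,\delta)$ be the number of simple isogeny classes of dimension $g$ and angle rank $\delta$ over $\FF_q$.

\begin{theorem}[The common angle ranks]\label{T:common}\
\begin{enumerate}
\item[(a)] For $r\in\{1,2,3\}$ dividing $g$, we have $N_q(g,g/r)\approx q^{g^2/(4r)}$.
\item[(b)] Fix $k\ge1$. Then $N_q(g,g-k)\lesssim q^{g^2/(8k)}$, and $N_q(g,g-k)\approx q^{g^2/(8k)}$ if $k$ divides $g$.
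\item[(c)] The sum of $N_q(g,\delta)$ over all $\delta\notin\{g,\,g-1,\,g/2,\,g/3\}$ is at most $q^{g^2/16+o(g^2)}$.
\end{enumerate}
\end{theorem}

The case $k=2$ of (b) shows that $1/16$ cannot be lowered. The three large exceptional families are explicit. If $\delta=g-1$, the Frobenius field contains an imaginary quadratic field, and the norm of Frobenius to that field is a root of unity times $q^{g/2}$. For $r=2,3$, almost every class with $\delta=g/r$ has $P\in\ZZ[T^r]$, as for a Weil restriction from $\FF_{q^r}$.

Beyond these families, an angle rank can account for a positive exponent only if it is very close to a simple fraction of $g$.

\begin{theorem}[Rationality of angle ranks]\label{T:rational}
For every $\epsilon>0$ there is a constant $B$ with the following property. For $g\ge B$, all but $q^{\epsilon g^2}$ simple isogeny classes of dimension $g$ over $\FF_q$ satisfy
\[
\Bigl|\delta-\frac ab\,g\Bigr|\le B \qquad\text{for some integers } 1\le a\le b\le B.
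\]
\end{theorem}

These results come from a count by Galois group. It is an analogue, for large degree, of van der Waerden's problem, which concerns fixed degree and large coefficients \cite{Bha}.

\begin{theorem}[Distribution of Galois groups]\label{T:galois}
Uniformly for $4\le n\le g$, the number of simple isogeny classes of dimension $g$ over $\FF_q$ whose Galois group has no composition factor $A_{n'}$ with $n'>n$ is at most
\[
q^{gn/4+o(g^2)}.
\]
This bound is attained when $g/n$ is a fixed integer.
\end{theorem}

For example, all solvable groups together account for only $q^{o(g^2)}$ classes.

We count polynomials through their mixed traces, or \emph{moments}, and B\'ezout's theorem. This idea is taken from work on counting number fields \cite{EV,LOT,LO}; see also \cite{Cou}. There one may choose generators in general position, whereas Frobenius is given to us. We replace general position by positivity. As in the truncated moment problem \cite{CF}, the moments of a real point set up to degree $2J$ determine the polynomials of degree at most $J$ vanishing on it. When the set is small, these polynomials cut out a variety of small dimension. The simplest consequence is the following.

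\begin{theorem}[Small Galois groups]\label{T:small}
Let $n,J\ge2$ be integers and let $H\ge2$. The number of monic irreducible polynomials in $\ZZ[T]$ of degree $n$, with all roots in $[-H,H]$ and Galois group of order less than $2^J$, is at most $(nH)^{O(nJ)}$, with an absolute implied constant.
\end{theorem}

\begin{remark}
Our theorems give exponents rather than asymptotic formulas, and they say nothing about the much thinner set of Jacobians. The restriction to simple varieties is needed, since multiplying by a supersingular elliptic curve already produces $q^{g^2/4+o(g^2)}$ classes with $\delta<g$.
\end{remark}

\section{Background and notation}

Implied constants may depend on parameters which have been declared fixed, but never on $g$ or $q$. The \emph{house} of an algebraic number is the largest absolute value of its conjugates.

\subsection{Weil numbers and angle rank}

A Weil $q$-number is an algebraic integer all of whose conjugates have absolute value $\sqrt q$. For $g\ge2$, let $\cW=\cW_{g,q}$ be the set of conjugacy classes of Weil $q$-numbers of degree $2g$. Given $\alpha\in\cW$, we write $P$ for its minimal polynomial, $\Omega\subset\CC$ for the set of roots, and $G$ for the Galois group. The field $K=\QQ(\alpha)$ is CM. For a subfield $E\subseteq K$, we write $E^+$ for its maximal totally real subfield.

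By the Honda--Tate theorem \cite{WM}, simple isogeny classes correspond bijectively to conjugacy classes of Weil $q$-numbers. The class attached to $\alpha$ has dimension $\iota[\QQ(\alpha):\QQ]/2$ for a positive integer $\iota$, its \emph{index}. When $\alpha$ is not real, $\iota$ is the least common denominator of the numbers
\begin{equation}\label{eq:inv}
\frac{v(\alpha)}{v(q)}\,[K_v:\QQ_p]\qquad (v\mid p).
\end{equation}
In particular, the classes of dimension $g$ and index $1$ form a subset of $\cW$.

Call $x\in\QQ^\Omega$ \emph{odd} if $x(\overline\omega)=-x(\omega)$ for all $\omega$. The \emph{relation space} of $\alpha$ is
\[
\Lambda=\Bigl\{x\in\QQ^\Omega \text{ odd} : \sum_{\omega\in\Omega}\omega\otimes x(\omega)=0 \text{ in } \QQbar^\times\otimes_\ZZ\QQ\Bigr\}.
\]
It is stable under $G$. The space $\Gamma\otimes\QQ$ is the direct sum of the line spanned by $q$ and the span of the numbers $\omega/\overline\omega$, so
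\[
\delta=g-\dim\Lambda.
\]
Among odd functions, $\Lambda$ is the orthogonal complement of the Newton hyperplane representation of \cite{DKZB}.

\subsection{Subfields and blocks}

Subfields $E\subseteq K$ correspond to $G$-stable partitions of $\Omega$ into \emph{blocks}, with one block for each embedding of $E$. The field $E$ is totally real if its blocks are stable under complex conjugation, and is CM otherwise.

Let $R=\sum_{j=0}^e a_jT^{e-j}$, with $a_0=1$, be the minimal polynomial of $\alpha$ over $E$. Its coefficients generate $E$, and $P$ is the product of its conjugates. From $\overline\omega=q/\omega$ we get
\begin{equation}\label{eq:fe}
a_{e-j}=a_e\,\overline{a}_j/q^{j}\qquad(0\le j\le e).
\end{equation}
By Newton's identities, $R$ is therefore determined by $a_e$ and the traces $\Tr_{K/E}(\alpha^j)$ for $j\le e/2$. These traces are algebraic integers of house at most $eq^{j/2}$. If $E$ is totally real then $a_e=q^{e/2}$, so these traces alone determine $R$ and generate $E$.

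\subsection{Elementary counts}

\begin{lemma}\label{L:box}
For $H\ge1$, a number field of degree $d$ contains at most $(5H)^d$ algebraic integers of house at most $H$.
\end{lemma}
\begin{proof}
Real and imaginary parts of embeddings give $d$ real coordinates in $[-H,H]$. Cut this interval into at most $5H$ pieces of length at most $1/2$. Two integers in the same box have a difference of norm less than $1$ in absolute value, so they are equal.
\end{proof}

\begin{lemma}\label{L:easy}
Fix positive integers $C$ and $t$.
\begin{enumerate}
\item[(a)] For $1\le h\le g$, there are $\lesssim q^{h^2/4}$ classes of Weil $q$-numbers of degree at most $2h$.
\item[(b)] As $\alpha$ ranges over $\cW$, at most $(gq)^{O(g)}$ fields of degree at most $C$ occur as subfields of $K$.
\item[(c)] For any field $E$, at most $(gq)^{O(g)}$ elements of $\cW$ have $E\subseteq K$ with $[K:E]\le C$.
\item[(d)] There are $\lesssim q^{g^2/(8t)}$ elements of $\cW$ for which $K$ has a CM subfield of degree $2t$.
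\end{enumerate}
\end{lemma}
\begin{proof}
There are $O(\sqrt q)$ Weil numbers of degree at most $2$, and all others have even degree. Counting traces as in \cite[Lemma~2.1]{LT} gives $\#\cW_{h,q}\le\prod_{j\le h}5hq^{j/2}$ for integers $h\ge 2$. This proves (a).

In (b), the subfield is generated by at most $C$ of the coefficients of $R$, each of house at most $(2\sqrt q)^{2g}$. Some integer combination of them with bounded coefficients is a primitive element, and its minimal polynomial has at most $C$ coefficients, each of size $q^{O(g)}$. For (c), apply Lemma~\ref{L:box} to the coefficients of $R$, which now have house at most $(2\sqrt q)^C$.

For (d), we may fix the subfield by (b). Then $R$ has degree $e=g/t$, and the number of choices for it is at most
\[
(5q^{e/2})^{2t}\prod_{j\le e/2}(5eq^{j/2})^{2t}\lesssim q^{te^2/8}. \qedhere
\]
\end{proof}

\begin{corollary}\label{C:index}
Fix $C\ge1$. There are $\lesssim q^{g^2/(4C^2)}$ simple isogeny classes of dimension $g$ and index at least $C$.
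\end{corollary}
\begin{proof}
Take $h=g/C$ in Lemma~\ref{L:easy}(a).
\end{proof}

\begin{corollary}\label{C:defect}
Fix $k\ge1$. There are $\lesssim q^{g^2/(8k)}$ elements of $\cW$ with $\delta=g-k$.
\end{corollary}
\begin{proof}
Send $\omega\in\Omega$ to the functional $x\mapsto x(\omega)$ on $\Lambda$. This map is $G$-equivariant, its image spans the $k$-dimensional space $\Lambda^\vee$, and complex conjugation acts on the image by $-1$. So the image consists of $2t$ nonzero functionals for some $t\ge k$. It is an orbit of a finite subgroup of $\GL_k(\QQ)$, so $t$ is bounded in terms of $k$ by Minkowski's theorem. The fibers of the map are the blocks of a CM subfield of degree $2t$, and Lemma~\ref{L:easy}(d) applies.
\end{proof}

For $k=1$ we have $t=1$, and $\Lambda$ is spanned by the function equal to $1$ on one block and $-1$ on the other. This is the norm relation described after Theorem~\ref{T:common}.

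\section{The method of moments}

\subsection{A counting lemma}

The \emph{degree} of an algebraic set $X\subseteq\CC^N$ is the sum of the degrees of its irreducible components. It is multiplicative in products. We use B\'ezout's inequality \cite{Hei} in two forms: cutting $X$ by one equation of degree at most $D$ multiplies the degree by at most $D$, and a set defined by any number of equations of degree at most $D$ has degree at most $D^N$.

\begin{lemma}\label{L:greedy}
Let $\Sigma$ be a subset of an algebraic set $X\subseteq\CC^N$, and let $B,D,\rho\ge1$. Let $\cF_1,\dots,\cF_L$ be finite sets of polynomials of degree at most $D$, such that each member of $\cF_j$ takes at most $B\rho^j$ values on $\Sigma$. For $x\in\Sigma$ put
\[
X_j(x)=\{x'\in X: f(x')=f(x)\text{ for all } f\in\cF_1\cup\dots\cup\cF_j\}.
\]
Let $d_0,\dots,d_{L-1}$ be nonnegative integers such that $\dim_xX_j(x)\le d_j$ for all $x\in\Sigma$. Then the tuple of all these polynomials takes at most
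\[
\deg(X)\,(BD)^{d_0}\rho^{\,d_0+\dots+d_{L-1}}
\]
values on $\Sigma$. In particular, for $L=\rho=1$ it takes at most $\deg(X)(BD)^{\dim X}$ values.
\end{lemma}
\begin{proof}
Give an irreducible variety $Y$ of dimension $y$ the weight
\[
\deg(Y)\,(BD)^y\rho^{\,\sum_{t<L}\min(y,d_t)}.
\]
The components of $X$ meeting $\Sigma$ cover $\Sigma$, and their total weight is at most the asserted bound.

Suppose that a member $Y$ of the cover carries a nonconstant $f\in\cF_j$, and take $j$ minimal. For $x\in Y\cap\Sigma$ and $t<j$ we have $Y\subseteq X_t(x)$, so $y\le d_t$. Replace $Y$ by the components of the sets $Y\cap\{f=c\}$, for $c\in f(\Sigma)$, which meet $\Sigma$. These have dimension $y-1$ and total degree at most $B\rho^jD\deg(Y)$. The exponent of $\rho$ in their weights is smaller by at least $j$. So the total weight does not increase.

The process ends with a cover of $\Sigma$ by varieties on which all of the polynomials are constant. Each has weight at least $1$.
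\end{proof}

\subsection{Small Galois groups}

\begin{proof}[Proof of Theorem~\ref{T:small}]
The coefficients are at most $(2H)^n$ in absolute value, which settles the case $J\ge n$. Assume $J<n$. A subgroup $\Delta\subseteq S_n$ of order less than $2^J$ is generated by $J$ elements, so there are at most $n^{nJ}$ such subgroups. Fix one, and let $\Sigma\subset\RR^n$ be the set of ordered root vectors of our polynomials for which the Galois group is $\Delta$.

For a polynomial $f$ in $n$ variables, put $M_f(x)=\sum_{\gamma\in\Delta}f(\gamma x)$. If $f$ is a monomial of degree at most $2J$ and $x\in\Sigma$, then $M_f(x)$ is a rational integer of absolute value at most $2^JH^{2J}$. By Lemma~\ref{L:greedy} with $X=\CC^n$, the tuple of all these moments takes at most $(nH)^{O(nJ)}$ values on $\Sigma$. Fix its value.

For each real polynomial $h$ of degree at most $J$, we now know
\[
M_{h^2}(x)=\sum_{\gamma\in\Delta}h(\gamma x)^2.
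\]
Since $x$ is real, this determines the space $I$ of those $h$ which vanish on the orbit $\Delta x$. The codimension of $I$ is at most $\#\Delta<2^J$.

Let $Y\subseteq\CC^n$ be the zero set of $I$. It contains $x$ and has degree at most $J^n$. If some component had dimension at least $J$, then $J$ of the coordinates would be algebraically independent on it. The $2^J$ squarefree monomials in these coordinates would then be linearly independent modulo $I$, which is impossible. Hence $\dim Y<J$.

Finally, apply Lemma~\ref{L:greedy} to $Y$ and the $n$ elementary symmetric functions. At most $J^n(3n(2H)^n)^J$ polynomials have the given moments.
\end{proof}

\subsection{Reduction to alternating steps}

We first discard the fields $K^+$ having a subfield of large degree and large index. Counting through a tower of fields in this way goes back to Schmidt \cite{Sch}.

\begin{lemma}\label{L:tower}
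Fix $C\ge2$. There are $\lesssim q^{g^2/C}$ elements of $\cW$ for which $K^+$ has a subfield $F$ with $[F:\QQ]\ge C$ and $[K^+:F]\ge C$.
\end{lemma}
\begin{proof}
Put $k=[F:\QQ]$ and $m=g/k$. For $1\le i\le m$, the trace $u_i=\Tr_{K/F}(\alpha^i)$ has house at most $H_i=2mq^{i/2}$. Let $F_i=\QQ(u_1,\dots,u_i)$ and $r_i=[F_i:F_{i-1}]$, so that $F_m=F$ and $\sum_i(r_i-1)\le k$. There are $g^{O(g)}$ choices for $k$ and the $r_i$; fix them.

Given $(F_{i-1};u_1,\dots,u_{i-1})$, the next stage is determined by the traces of $u_i,\dots,u_i^{r_i}$ from $F_i$ to $F_{i-1}$. The $t$-th of these has house at most $gH_i^t$. By Lemma~\ref{L:box}, there are at most $(5g)^kH_i^{k(r_i+1)/2}$ choices. The last stage determines $\alpha$, so the total is at most
\[
(5g)^g\,H_m^{k^2/2}\prod_{i=1}^mH_i^{k}\lesssim(2m)^{k^2/2}q^{g(k+m)/4}.
\]
Since $2m\le q^m$ and $k,m\le g/C$, the right side is at most $q^{g^2/C}$.
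\end{proof}

\begin{definition}
Fix $C\ge 2$. An \emph{alternating step} of type $(d,n,m)$ for $\alpha\in\cW$ is a pair of fields $F_1\subset F_2\subseteq K^+$ with
\[
d=[F_1:\QQ]<C,\qquad n=[F_2:F_1],\qquad m=[K^+:F_2]<C,
\]
such that the Galois closure of $F_2/F_1$ has group $A_n$ or $S_n$. Note that $g=dnm$, so $n$ is large when $g$ is.
\end{definition}

\begin{proposition}\label{P:step}
Fix $C\ge2$. All but $q^{g^2/C+o(g^2)}$ elements of $\cW$ have an alternating step.
\end{proposition}
\begin{proof}
Discard the elements counted in Lemma~\ref{L:tower}. In a maximal chain of subfields of $K^+$, let $F_1$ be the last field of degree less than $C$, and let $F_2$ be the next one. Then $m=[K^+:F_2]<C$, and the Galois group of $F_2/F_1$ is primitive of degree $n$.

Suppose that this group does not contain $A_n$. By Mar\'oti's theorem \cite[Corollary~1.1]{Mar}, which uses the classification of finite simple groups, it has order less than $50n^{\sqrt n}$. The Galois group of $F_2/\QQ$ embeds in its wreath product with $S_d$, so it has order less than $2^J$ for some $J=O(\sqrt g\log g)$.

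The traces $\Tr_{K/F_2}(\alpha^i)$ with $i\le m$ generate $F_2$, and some combination of them with integer coefficients in $[0,g^2]$ is a primitive element. It is totally real and has house $(gq)^{O(1)}$. By Theorem~\ref{T:small}, there are at most $(gq)^{O(g^{3/2}\log g)}=q^{o(g^2)}$ possibilities for $F_2$. We conclude by Lemma~\ref{L:easy}(c).
\end{proof}

\subsection{Counting along a step}

For bounded $m$, the proof of Lemma~\ref{L:tower} loses the factor $(2m)^{k^2/2}$, which changes the exponent when $q$ is fixed. A second use of positivity avoids this loss.

\begin{proposition}\label{P:sharp}
Fix positive integers $d,e,i$. Consider the $\alpha\in\cW$ for which there are fields $E_1\subseteq E_2\subseteq K$ with
\[
[E_1^+:\QQ]=d,\qquad [E_2:E_1]=n,\qquad [K:E_2]=e,\qquad E_2=E_1\bigl(\Tr_{K/E_2}(\alpha^i)\bigr).
\]
Their number is at most $q^{din^2/4+o(g^2)}$.
\end{proposition}
\begin{proof}
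By Lemma~\ref{L:easy}(b) we may fix $E_1$, and by Lemma~\ref{L:easy}(c) it is enough to count the fields $E_2$. Let $\Phi$ be a set of representatives for the embeddings $E_1\to\CC$ modulo complex conjugation, so that $\#\Phi=d$.

\emph{The moments.} Let
\[
\TT=\{(z,w)\in\CC^e\times\CC^e: z_1w_1=\dots=z_ew_e=q\}.
\]
Let $\cA_j$ be the space of complex polynomials in $(z,w)$ of degree at most $j$ which are invariant under the diagonal action of $S_e$. It is spanned by the sums $f_\mu=\sum_{\sigma\in S_e}\sigma\mu$, where $\mu$ is a monomial. Write $p_a=z_1^a+\dots+z_e^a$.

Each $\phi\in\Phi$ has $n$ extensions to $E_2$. The block of the $\nu$-th extension, listed in some order as $z\in\CC^e$, gives a point $x_{\phi,\nu}=(z,\overline z)\in\TT$. In this way $\alpha$ gives a point $x\in\TT^{dn}$. Let $\Sigma$ be the set of points so obtained.

Evaluating $f_\mu$ on the conjugates of $\alpha$ over $E_2$ gives an algebraic integer of $E_2$. Its trace $M_\mu\in\cO_{E_1}$ has house $O(gq^{\deg(\mu)/2})$ and satisfies
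\[
\phi(M_\mu)=\sum_\nu f_\mu(x_{\phi,\nu}).
\]
The same formula, with $z$ and $w$ exchanged, gives $\overline\phi(M_\mu)$.

Choose a reduced $\ZZ$-basis of the lattice $\cO_{E_1}$. Its orthogonality defect is bounded in terms of $d$, and its vectors have length at least $1$. So the coordinates of any element are bounded by a constant times its house. The coordinates of $M_\mu$ are fixed linear combinations of its embeddings, and hence are given by polynomials in $x$. Let $\cF_j$ be the set of these polynomials for $\deg\mu=j$. We have the following two properties.
\begin{itemize}
\item Each member of $\cF_j$ has degree at most $j$ and takes $O(gq^{j/2})$ values on $\Sigma$.
\item The span of $1,\cF_1,\dots,\cF_j$ contains $x\mapsto\sum_\nu f(x_{\phi,\nu})$ for all $f\in\cA_j$ and $\phi\in\Phi$.
\end{itemize}

\emph{Low moments confine the blocks to curves.} Put $s=\lfloor\sqrt n\rfloor+1$ and $J=(2e+i)s$. By Lemma~\ref{L:greedy} with $X=\CC^{2edn}$, the tuple of members of $\cF_1,\dots,\cF_{2J}$ takes at most $(gq)^{O(g^{3/2})}$ values on $\Sigma$. Fix its value and shrink $\Sigma$ accordingly.

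For $f\in\cA_J$, the function $|f|^2$ agrees on points $(z,\overline z)$ with an element of $\cA_{2J}$. So we know $\sum_\nu|f(x_{\phi,\nu})|^2$, and therefore the space $I_\phi\subseteq\cA_J$ of polynomials vanishing at $x_{\phi,1},\dots,x_{\phi,n}$. Let $Z_\phi\subseteq\TT$ be the zero set of $I_\phi$. It has degree at most $J^{2e}$, and the restriction of $\cA_J$ to $Z_\phi$ has dimension at most $n<s^2$. This has two consequences.

First, $\dim Z_\phi\le1$. Indeed, $(p_1,\dots,p_e)\colon\TT\to\CC^e$ has finite fibers. On a component of dimension at least $2$, some $p_a$ and $p_b$ with $a,b\le e$ would be algebraically independent. The $s^2$ functions $p_a^kp_b^l$ with $0\le k,l<s$ would then be linearly independent.

Second, call a curve in $Z_\phi$ \emph{vertical} if it is irreducible and $p_i$ is constant on it. Then $p_i$ takes fewer than $s$ values on vertical curves. Otherwise choose vertical curves $Y_1,\dots,Y_s$ with distinct values, the corresponding Lagrange interpolation polynomials $L_1,\dots,L_s$, and indices $a_k\le e$ with $p_{a_k}$ nonconstant on $Y_k$. The $s^2$ functions $L_k(p_i)p_{a_k}^l$ with $0\le l<s$ lie in $\cA_J$ and are linearly independent on $Z_\phi$.

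\emph{High moments.} We apply Lemma~\ref{L:greedy} to $X=\prod_\phi Z_\phi^n$, which has degree $g^{O(g)}$, with $L=D=in$, $B=O(g)$ and $\rho=\sqrt q$. For $x\in\Sigma$ and $0\le j<in$, consider the map
\[
X_j(x)\to\CC^{dn},\qquad x'\mapsto\bigl(p_i(x'_{\phi,\nu})\bigr)_{\phi,\nu}.
\]
On its image, the first $\lfloor j/i\rfloor$ power sums of each of the $d$ groups of $n$ coordinates are constant. So the image has dimension at most $d(n-\lfloor j/i\rfloor)$.

Since $\Tr_{K/E_2}(\alpha^i)$ generates $E_2$ over $E_1$, the $n$ numbers $p_i(x_{\phi,\nu})$ are distinct for each $\phi$. Hence fewer than $s$ of these $n$ points lie on vertical curves, and the fiber of the map through $x$ has dimension at most $ds$ at $x$. We may therefore take
\[
d_j=d\bigl(n-\lfloor j/i\rfloor+s\bigr),\qquad\text{so that}\qquad \sum_{j<in}d_j=\tfrac12din^2+O(g^{3/2}).
\]
Thus the moments of degree at most $in$ take at most $q^{din^2/4+o(g^2)}$ values. They determine the minimal polynomial of $\Tr_{K/E_2}(\alpha^i)$ over $E_1$, and hence $E_2$.
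\end{proof}

\begin{corollary}\label{C:gn}
Fix $C\ge 2$. At most $q^{gn/4+o(g^2)}$ elements of $\cW$ have an alternating step of a given type $(d,n,m)$.
\end{corollary}
\begin{proof}
Some $\Tr_{K/F_2}(\alpha^i)$ with $i\le m$ lies outside $F_1$. It generates $F_2$ over $F_1$, because there are no intermediate fields. Apply Proposition~\ref{P:sharp}, noting that $din^2\le dmn^2=gn$.
\end{proof}

\subsection{Effect of an alternating step on relations}

In \cite{DKZB}, sign changes in $G$ are used to split the Newton hyperplane representation along a partition of the eigenvalues. We obtain a splitting of the same kind from elements of $G$ which move few eigenvalues.

\begin{proposition}\label{P:cells}
Fix $C\ge2$, and let $\alpha\in\cW$ have an alternating step of type $(d,n,m)$. For some divisor $\kappa$ of $d$, there is a $G$-stable partition of $\Omega$ into $\kappa n$ \emph{cells}, each stable under complex conjugation, with the following properties.
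\begin{enumerate}
\item[(a)] A normal subgroup of $G$ acts on the cells as $A_n^\kappa$ acts on $\kappa$ copies of $\{1,\dots,n\}$. In particular, $A_n$ is a composition factor of $G$.
\item[(b)] The angle rank is within $2dm$ of a positive multiple of $n$.
\item[(c)] Either $K$ has a CM subfield of degree at most $2dm$, or $\Lambda$ is the direct sum of its subspaces supported on single cells.
\end{enumerate}
\end{proposition}
\begin{proof}
Call the blocks of $F_1$ large and those of $F_2$ small. There are $d$ large blocks, each made of $n$ small blocks of size $2m$. Let $G_0$ be the kernel of the action on large blocks. On the small blocks inside a given large block, $G_0$ induces a normal subgroup of $A_n$ or $S_n$ of index at most $d!$. As $n$ is large, the commutator subgroup $G_1$ of $G_0$ induces exactly $A_n$.

The image of $G_1$ in $A_n^d$ thus surjects onto each factor. By Scott's lemma \cite[p.~328]{Sco}, such a subgroup of a power of a nonabelian simple group is a product of diagonal subgroups, twisted by automorphisms. All automorphisms of $A_n$ come from $S_n$. So we can sort the large blocks into $\kappa$ classes, and number the small blocks in each large block, in such a way that the image is $A_n^\kappa$, with each factor acting in the standard way on all large blocks of one class.

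Define a cell to be the union of the small blocks with a given number in a given class. Two small blocks lie in the same cell exactly when they have the same stabilizer in the normal subgroup $G_1$. So $G$ permutes the cells, they have equal size, and $\kappa\mid d$. This proves (a). It also shows that
\begin{equation}\label{eq:pairs}
\text{a pair of roots in different cells has a $G$-orbit of size at least } n(n-1).
\end{equation}

Choose a prime $r$ with $2m<r\le4m$. Let $S$ be the set of elements of $G$ which move at most $2dmr$ roots, and let $N$ be the normal subgroup they generate. Lift an $r$-cycle in one factor of $A_n^\kappa$ to $G_1$, and raise it to a power congruent to $1$ modulo $r$ and to $0$ modulo $(2m)!$. The result induces the same $r$-cycle and fixes every root outside $r$ cells, so it belongs to $S$.

Consider the graph on $\Omega$ joining $\omega$ to $\sigma\omega$ for $\sigma\in S$. By the previous paragraph, every closed neighborhood has at least $n$ elements, while $\#\Omega=2dmn$. So there are at most $2dm$ components, and these are the $N$-orbits. Each has diameter at most $6dm$, since the neighborhoods of every third vertex on a shortest path are disjoint.

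Let $\Pi$ be the matrix of the orthogonal projection $\QQ^\Omega\to\Lambda$. It is symmetric and satisfies
\[
\Pi(\sigma\omega,\sigma\omega')=\Pi(\omega,\omega')\quad(\sigma\in G),\qquad \Pi(\overline\omega,\omega')=-\Pi(\omega,\omega').
\]
The rows indexed by $\omega$ and $\sigma\omega$ agree in every column fixed by $\sigma$. Hence two rows indexed by the same $N$-orbit differ in $O(1)$ places, and likewise for columns.

Let $U,U'$ be $N$-orbits, and choose $\omega_1,\omega_2\in U$ and $\omega_1',\omega_2'\in U'$ uniformly and independently. With probability $1-O(1/n)$ we have
\[
\Pi(\omega_1,\omega_1')=\Pi(\omega_2,\omega_1')=\Pi(\omega_2,\omega_2').
\]
It follows that $\Pi$ takes a single value on all but $O(n)$ elements of $U\times U'$. Let $\Pi_0$ be the matrix which is constant on each $U\times U'$ with this majority value. It has rank at most $2dm$ and inherits both identities satisfied by $\Pi$.

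The support of $\Pi-\Pi_0$ is $G$-stable and has size $O(n)$. By \eqref{eq:pairs}, $\Pi-\Pi_0$ is block diagonal with respect to the cells. If $\Pi_0=0$, this gives the second alternative in (c). If $\Pi_0\ne0$, the identity $\Pi_0(\overline\omega,\omega')=-\Pi_0(\omega,\omega')$ shows that the $N$-orbits are not stable under complex conjugation. They are then the blocks of a CM subfield of degree at most $2dm$. This proves (c).

Since $G$ is transitive on the cells, the rank of $\Pi-\Pi_0$ is a multiple of $n$. Hence $\delta=g-\rank\Pi$ is within $2dm$ of a multiple of $n$. It remains to exclude $\delta\le2dm$. In that case the image of $\Omega$ in $\Gamma\otimes\QQ$ is an orbit of a finite subgroup of $\GL_{\delta+1}(\QQ)$, so it has bounded size. A power of $\alpha$ then has bounded degree, and $G$ has a solvable normal subgroup of bounded index. This contradicts (a).
\end{proof}

\subsection{The exceptional families}

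\begin{proposition}\label{P:families}
All but $q^{g^2/16+o(g^2)}$ elements of $\cW$ satisfy $\delta\ge g-1$, or $P\in\ZZ[T^2]$, or $P\in\ZZ[T^3]$.
\end{proposition}
\begin{proof}
Call a subset of $\cW$ negligible if it has at most $q^{g^2/16+o(g^2)}$ elements. By Proposition~\ref{P:step} with $C=16$, we may assume that $\alpha$ has an alternating step; in particular $G$ is not solvable. By Corollary~\ref{C:gn}, we may assume that $dm\le3$. By Lemma~\ref{L:easy}(d), we may assume that $K$ has no CM subfield of degree $4$ or $6$. Assume also that $\Lambda\ne0$. We will use twice that
\begin{equation}\label{eq:numeric}
\tfrac14\,i\,(g/b)^2\le g^2/16\qquad\text{for } b\in\{2,3\},\ 1\le i<b.
\end{equation}
Proposition~\ref{P:cells}(c) leaves two cases.

\emph{Case 1: $K$ contains an imaginary quadratic field $E_1$.} Then $E_1F_1$ is a CM subfield of degree $2d$, so $d=1$. Put $E_2=E_1F_2$. We have $[K:E_2]=m$, and the Galois group of $E_2/E_1$ contains $A_n$.

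Suppose that $m=1$. Identify odd functions on $\Omega$ with functions on one of the two blocks of $E_1$. Under $A_g$, this space is the sum of the constants and the irreducible space of functions with sum zero. If $\Lambda$ contained the latter, all ratios of roots in the block would be roots of unity, and $G$ would be solvable. Hence $\dim\Lambda=1$ and $\delta=g-1$.

Suppose that $m\in\{2,3\}$. If $\Tr_{K/E_2}(\alpha^i)\notin E_1$ for some $i<m$, this trace generates $E_2/E_1$, and such $\alpha$ form a negligible set by Proposition~\ref{P:sharp} and \eqref{eq:numeric}. Otherwise the minimal polynomial of $\alpha$ over $E_2$ has $a_1,\dots,a_{m-1}\in E_1$, and therefore $a_m\notin E_1$. By \eqref{eq:fe} this forces $a_1=\dots=a_{m-1}=0$. Thus $P\in\ZZ[T^m]$.

\emph{Case 2: $\Lambda$ splits along the cells.} A cell consists of $b=dm/\kappa\le3$ conjugate pairs. Let $\Lambda'\subseteq\QQ^b$ be the space of relations supported on one cell. It is nonzero. It is also a proper subspace, since otherwise $\alpha/\sqrt q$ would be a root of unity. So $b\in\{2,3\}$ and $\kappa=1$. The cells are then the blocks of a totally real field $E$ of degree $n=g/b$ whose Galois group contains $A_n$.

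By Proposition~\ref{P:sharp} for $\QQ\subset E$ and \eqref{eq:numeric}, we may assume that $u_i=\Tr_{K/E}(\alpha^i)$ is rational for all $i<b$.

The stabilizer of the cell contains an element $\sigma$ which permutes its $b$ pairs cyclically. If $b=2$, then $\Lambda'$ is a line stable under a signed transposition, so it is spanned by $(1,\pm1)$. If $b=3$, replace $\sigma$ by $\sigma^2$ so that it acts on the cell with order $3$, and represent the pairs by one orbit of $\sigma$. Then $\Lambda'$ is the line spanned by $(1,1,1)$ or the plane of vectors with sum zero. For suitable representatives $\alpha_1,\dots,\alpha_b$ of the pairs, one of the following therefore holds.
\begin{enumerate}
\item[(i)] We have $\alpha_j=\zeta_j\alpha_1$ for roots of unity $\zeta_1=1,\zeta_2,\dots,\zeta_b$.
\item[(ii)] We have $b=3$, and $\eta=\alpha_1\alpha_2\alpha_3$ is a root of unity times $q^{3/2}$.
\end{enumerate}

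In (ii), put $a=\alpha_1+\alpha_2+\alpha_3$. The $\alpha_j$ are the roots of $T^3-aT^2+(\eta\overline a/q)T-\eta$, so
\[
u_1=a+\overline a,\qquad u_2=a^2+\overline a^2-2(\eta\overline a+\overline\eta a)/q.
\]
Substituting $\overline a=u_1-a$ gives a quadratic equation for $a$ over $\QQ^{\mathrm{ab}}$ with leading coefficient $2$. Then $G$ is solvable, a contradiction.

In (i), put $c=\zeta_1+\dots+\zeta_b$, so that $u_1=c\alpha_1+\overline cq/\alpha_1$. As $G$ is not solvable, $c=0$. Since $b\le3$, the $\zeta_j$ are exactly the $b$-th roots of unity. The cell is the root set of $(T^b-\alpha_1^b)(T^b-\overline\alpha_1^b)$, and $P\in\ZZ[T^b]$.
\end{proof}

\begin{corollary}\label{C:upper}
Let $r\in\{2,3\}$.
\begin{enumerate}
\item[(a)] There are $\lesssim q^{g^2/(4r)}$ elements of $\cW$ with $P\in\ZZ[T^r]$.
\item[(b)] There are $\lesssim q^{g^2/8}$ elements of $\cW$ with $\delta<g$.
\item[(c)] There are $\lesssim q^{g^2/(8r)}$ elements of $\cW$ with $P\in\ZZ[T^r]$ and $\delta\ne g/r$.
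\end{enumerate}
\end{corollary}
\begin{proof}
If $P(T)=Q(T^r)$, then $Q$ is irreducible and defines an element of $\cW_{g/r,\,q^r}$ with the same angle rank. So (a) follows from Lemma~\ref{L:easy}(a). Part (b) follows from (a), Proposition~\ref{P:families} and Corollary~\ref{C:defect}. Part (c) is (b) applied to $\cW_{g/r,\,q^r}$.
\end{proof}

\subsection{Lower bounds}

Following DiPippo and Howe \cite{DH}, we construct Weil polynomials by taking the inner coefficients to be small.

\begin{lemma}\label{L:circle}
Let $R=\sum_{j=0}^ea_jT^{e-j}\in\CC[T]$ satisfy $a_0=1$, $|a_e|=q^{e/2}$ and \eqref{eq:fe}. If $|a_j|\le q^{j/2}/e$ for $1\le j\le e/2$, then all roots of $R$ have absolute value $\sqrt q$.
\end{lemma}
\begin{proof}
Write $a_e=q^{e/2}\exp(2i\theta_0)$. By \eqref{eq:fe}, the function
\[
q^{-e/2}\exp(-i\theta_0-ie\theta/2)\,R\bigl(\sqrt q\exp(i\theta)\bigr)
\]
of $\theta\in\RR$ is real and differs from $2\cos(e\theta/2-\theta_0)$ by less than $1$. It changes sign $e$ times on an interval of length $2\pi$ starting at a maximum of the cosine.
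\end{proof}

When $q$ is small, the size condition forces the first few $a_j$ to vanish. We therefore need the following consequence of Weil's Riemann hypothesis \cite[Theorem~2.4]{Hsu}.

\begin{lemma}[Hayes, Hsu]\label{L:hayes}
Let $e$ exceed an absolute constant, let $\ell$ be prime, and let $1\le b\le e/8$. There is a monic irreducible polynomial of degree $e$ over $\FF_\ell$ with any prescribed coefficients of $T^{e-1},\dots,T^{e-b}$ and $T^{b-1},\dots,T^0$, provided that the constant term is nonzero.
\end{lemma}

\begin{proposition}\label{P:lower1}
Fix $r\ge1$ and suppose that $r\mid g$. There are $\gtrsim q^{g^2/(4r)}$ ordinary simple isogeny classes of dimension $g$ with $P\in\ZZ[T^r]$ and $\delta=g/r$.
\end{proposition}
\begin{proof}
First let $r=1$. Choose $\ell\in\{2,3\}$ different from $p$, and $j_0=O(\log g)$ with $q^{j_0/2}\ge2gp\ell$. Consider $P=\sum a_jT^{2g-j}\in\ZZ[T]$ with $a_0=1$ and
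\[
a_{2g-j}=q^{g-j}a_j\quad(0\le j\le g),\qquad |a_j|\le q^{j/2}/(2g)\quad(1\le j\le g).
\]
Require $a_1=\dots=a_{j_0}=0$ and $a_g\equiv1\pmod p$.

Write $P(T)=T^gh(T+q/T)$. The coefficients of $h$ are obtained from $a_1,\dots,a_g$ by a unitriangular affine substitution over $\ZZ$. By Lemma~\ref{L:hayes}, we can prescribe the $a_j$ with $j_0<j\le g$ modulo $\ell$ so that $h$ is irreducible. This leaves $\gtrsim q^{g^2/4}$ polynomials. By Lemma~\ref{L:circle}, each $P$ is a Weil polynomial. Its roots are nonreal while those of $h$ are real, so $P$ is irreducible. It is ordinary, so it has index $1$. By Corollary~\ref{C:upper}(b), at least half of these polynomials have $\delta=g$.

Now let $r\ge2$. The case just proved gives $\gtrsim q^{g^2/(4r)}$ ordinary $\theta\in\cW_{g/r,\,q^r}$ of angle rank $g/r$. Let $Q$ be the minimal polynomial of $\theta$. By Capelli's theorem, $Q(T^r)$ is irreducible unless $\pm\theta=\gamma^s$ for some prime $s\mid r$ and some $\gamma\in\QQ(\theta)$. Such a $\gamma$ lies in $\cW_{g/r,\,q^{r/s}}$, so there are $\lesssim q^{g^2/(8r)}$ exceptions. The remaining polynomials $Q(T^r)$ give the required classes.
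\end{proof}

\begin{proposition}\label{P:lower2}
Fix $k\ge1$ and suppose that $k\mid g$. There are $\gtrsim q^{g^2/(8k)}$ absolutely simple isogeny classes of dimension $g$ with $\delta=g-k$ and commutative geometric endomorphism algebra. They can be taken to be ordinary if $g/k$ is even.
\end{proposition}
\begin{proof}
Fix a prime $f\equiv1\pmod{2k}$, and let $F$ be the subfield of $\QQ(\zeta_f)$ of degree $k$; it is totally real. Put $E=F(\sqrt{-p})$ and $\cO=\cO_F[\sqrt{-p}]$. By Linnik's theorem, there are distinct primes $\ell_1,\ell_2\equiv1\pmod{4pf}$ of size $p^{O(1)}$. They split completely in $E$.

\emph{The polynomials.} Put $e=g/k$ and $h=\lfloor e/2\rfloor$, and let $\varpi$ be the power of $\sqrt{-p}$ with absolute value $\sqrt q$. We consider $R=\sum a_jT^{e-j}\in\cO[T]$ with
\[
a_0=1,\qquad a_e=\begin{cases}q^h&(e\text{ even}),\\ q^h\varpi&(e\text{ odd}).\end{cases}
\]
For $1\le j\le h$ we choose $a_j\in\cO$ of house at most $q^{j/2}/e$, taking $a_h\in\cO_F$ if $e$ is even. The other coefficients are defined by \eqref{eq:fe}; they lie in $\cO$. By Lemma~\ref{L:circle}, the roots of $R$ are Weil $q$-numbers.

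For a suitable $j_0=O(\log g)$ and every $j$ with $j_0<j<e/2$, each class of $\cO$ modulo $p\ell_1\ell_2$ contains at least $q^{jk}(gq)^{-O(1)}$ admissible values of $a_j$. If $e$ is even, each class of $\cO_F$ contains an admissible $a_h$. We set $a_1=\dots=a_{j_0}=0$. Any prescription of the remaining $a_j$ modulo $p\ell_1\ell_2$ then leaves $\gtrsim q^{ke^2/8}=q^{g^2/(8k)}$ polynomials.

For $\ell\in\{\ell_1,\ell_2\}$, choose one prime $\lambda$ of $E$ from each of the $k$ conjugate pairs above $\ell$. For $j<e/2$, the residues of $a_j$ and $a_{e-j}$ modulo $\lambda$ are controlled by those of $a_j$ modulo $\lambda$ and $\overline\lambda$. So, apart from their first and last $j_0+1$ coefficients, the reductions of $R$ at the chosen primes can be prescribed freely and independently. Using Lemma~\ref{L:hayes} in degrees $e$ and $e-1$, we impose the following conditions.
\begin{itemize}
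\item At one chosen prime $\lambda_0\mid\ell_2$, the reduction is $T-1$ times an irreducible polynomial.
\item At all other chosen primes, the reduction is irreducible.
\item We have $a_h\equiv1\pmod p$.
\end{itemize}
By \eqref{eq:fe}, $R$ has the same factorization type at $\overline\lambda$ as at $\lambda$.

\emph{The Galois action.} The Galois group of $R$ over $E$ is transitive and contains an $(e-1)$-cycle, so it is $2$-transitive. In particular $\overline R\ne R$, since otherwise the pairs $\{\omega,q/\omega\}$ would be blocks.

For $\tau\in\Gal(E/\QQ)$, let $V_\tau$ be the space of functions with sum zero on the roots of $\tau R$. It is an irreducible representation of $\Gal(\QQbar/E)$. A Frobenius element at $\lambda_0$ fixes a root of $\tau R$ exactly when $\tau$ is the identity or complex conjugation. Comparing characters, $V_\tau\not\cong V_1$ for all other $\tau$. Conjugating by $\Gal(\QQbar/\QQ)$, we see that the $V_\tau$ are pairwise nonisomorphic as $\tau$ runs over representatives modulo complex conjugation. Thus the $2k$ polynomials $\tau R$ are distinct, and their product $P$ is irreducible over $\QQ$. Each $P$ arises from at most $2k$ choices of $R$.

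\emph{The dimension.} Let $v$ be a valuation above $p$ with $v(q)=1$. Since $a_h$ and $\overline a_h$ are units, $R$ has at least $h$ roots of valuation $0$ and at least $h$ roots of valuation $1$. If $e$ is even, $P$ is therefore ordinary. If $e$ is odd, the remaining root has valuation $v(a_e)-h=1/2$. Every completion of $K$ above $p$ contains $\QQ_p(\sqrt{-p})$ and so has even degree. By \eqref{eq:inv}, the index is $1$ in both cases.

\emph{The angle rank.} The space of odd functions on $\Omega$ is $U\oplus\bigoplus_\tau V_\tau$, where $U$ is the $k$-dimensional space of odd functions constant on the blocks of $E$. Since $a_e/\overline a_e=\pm1$, we have $U\subseteq\Lambda$. The group $G$ permutes the pairwise nonisomorphic $V_\tau$ transitively, so their sum is an irreducible $G$-module. It is not contained in $\Lambda$, because $\alpha/\sqrt q$ is not a root of unity. Hence $\Lambda=U$ and $\delta=g-k$.

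No nonzero element of $U$ is supported on at most four roots. So no ratio of distinct roots is a root of unity, and the characteristic polynomial of Frobenius stays irreducible over every finite extension of $\FF_q$. The variety is therefore absolutely simple, with geometric endomorphism algebra $K$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{T:sqrt}]
The upper bounds follow from Corollaries~\ref{C:index} and~\ref{C:upper}(b). The lower bounds are Proposition~\ref{P:lower1} with $r=1$ and Proposition~\ref{P:lower2} with $k=1$. A class with $\delta=g$ is absolutely simple, by the last paragraph of the preceding proof. By Remark~\ref{rem:exotic}, the same bounds count the classes with an exotic Tate class on some power.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:common}]
The lower bounds are Propositions~\ref{P:lower1} and~\ref{P:lower2}. Classes of index at least $2$ have $\delta\le g/2$, so the upper bound in (b) is Corollary~\ref{C:defect}.

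By Corollary~\ref{C:index}, Proposition~\ref{P:families} and Corollary~\ref{C:upper}(c), all but $q^{g^2/16+o(g^2)}$ classes have index $1$ and satisfy either $\delta\ge g-1$, or $P\in\ZZ[T^r]$ and $\delta=g/r$ for some $r\in\{2,3\}$. This proves (c). Together with Corollary~\ref{C:upper}(a) and Theorem~\ref{T:sqrt}, it gives the upper bounds in (a).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T:rational} and~\ref{T:galois}]
Fix $C\ge2$. Apply Corollary~\ref{C:index}, and apply Proposition~\ref{P:step} to $\cW_{g/\iota,\,q}$ for each $\iota<C$. We find that all but $q^{g^2/C+o(g^2)}$ simple classes have index $\iota<C$ and an alternating step of some type $(d,n',m)$, where $g=\iota dn'm$.

By Proposition~\ref{P:cells}(b), the angle rank of such a class is within $2C^2$ of $ag/b$, where $b=\iota dm<C^3$ and $a\ge1$. Since $\delta\le g$ and $g$ is large, $a\le b$. Taking $C>2/\epsilon$ proves Theorem~\ref{T:rational}.

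By Proposition~\ref{P:cells}(a), the classes in Theorem~\ref{T:galois} which have such a step satisfy $n'\le n$. By Corollary~\ref{C:gn}, the number of classes in that theorem is at most
\[
q^{g^2/C+o(g^2)}+q^{gn/4+o(g^2)}.
\]
As $C$ is arbitrary, this proves the upper bound. If $g/n=r$ is a fixed integer, the Galois group of each class in Proposition~\ref{P:lower1} has a solvable normal subgroup whose quotient embeds in $S_n$. These $\gtrsim q^{gn/4}$ classes show that the bound is attained.
\end{proof}

\end{document}
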